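\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cx}{\mathbb C}
\newcommand{\F}{\mathfrak F}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Bad}{\mathcal N}
\newcommand{\Reg}{\mathsf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\dimh}{\dim_{\mathrm H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Large Hurwitz partial quotients]{A short proof of the dimension formula
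for large Hurwitz partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a positive function on $\N$. Bugeaud, Gonz\'alez Robert and
Hussain found the Hausdorff dimension of the set of complex numbers whose
Hurwitz partial quotients satisfy $|a_n(z)|\ge\Phi(n)$ infinitely often. We
give a short, elementary and self-contained proof of their theorem. One
induction supplies all the geometry that is needed, and one mass distribution
estimate gives the lower bound for every rate of growth of $\Phi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every irrational $x\in(0,1)$ has a unique regular continued fraction
\[
x=\cfrac{1}{A_1(x)+\cfrac{1}{A_2(x)+\cdots}},\qquad A_n(x)\in\N,
\]
whose large partial quotients mark the good rational approximations to $x$.
By the Borel--Bernstein theorem, the numbers with $A_n(x)\ge\Phi(n)$
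infinitely often form a null set exactly when $\sum1/\Phi(n)$ converges. After
work of Good \cite{Good} and {\L}uczak \cite{Luc}, Wang and Wu \cite{WW} found
the Hausdorff dimension of this set for every $\Phi$.

Hurwitz \cite{Hur} expanded complex numbers by rounding to the nearest Gaussian
integer. For this algorithm, Gonz\'alez Robert obtained the analogs of the
theorems of Good and of Borel and Bernstein \cite{GR1,GR2}, and Bugeaud,
Gonz\'alez Robert and Hussain \cite{BGH} obtained the analog of the Wang--Wu
theorem. Related work of He and Xiao on products of partial quotients is
described in \cite[Section 11]{BGH}. The complex setting has two difficulties:
partial quotients cannot follow each other freely, and cylinders touch along
complicated boundaries. For other dimension problems these have been handled
with conformal iterated function systems \cite{NT} and graph directed Markov
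systems \cite{DH,Park}. For the real Gauss map, He \cite{He} approaches limsup
sets through mass transference and thermodynamic formalism. Here we prove the
theorem of \cite{BGH} without any of these tools and without the lemmas of
\cite{BGH}.

To state it, let
\[
\F:=\{z\in\Cx:-\tfrac12\le\re z<\tfrac12,\ -\tfrac12\le\im z<\tfrac12\},
\]
and let $[z]$ be the Gaussian integer with $z-[z]\in\F$. For
$z\in\F\setminus\{0\}$ put $T(z):=1/z-[1/z]$. The \textbf{partial quotients} of
$z\in\F$ are $a_n(z):=[1/T^{n-1}(z)]$, defined until the orbit reaches $0$. The
\textbf{cylinder} $\Cyl(\ba)$ of a word $\ba=(a_1,\dots,a_n)$ consists of the
$z\in\F$ whose partial quotients begin with $\ba$. The word is \textbf{regular}
if $\Cyl(\ba)$ has an interior point, and $\Reg(n)$ is the set of regular words
of length $n$. Define $q_n=q_n(\ba)$ by $q_{-1}=0$, $q_0=1$ and
$q_j=a_jq_{j-1}+q_{j-2}$. For $1<B<\infty$ put
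\[
s_{n,B}:=\inf\Big\{\rho\ge0:\sum_{\ba\in\Reg(n)}
\big(B^n|q_n(\ba)|^2\big)^{-\rho}<1\Big\}.
\]
Finally, write $\|z\|:=\max\{|\re z|,|\im z|\}$ and
\[
E_\infty(\Phi):=\{z\in\F:\|a_n(z)\|\ge\Phi(n)\text{ for infinitely many }n\}.
\]

\begin{theorem}[Bugeaud, Gonz\'alez Robert, Hussain \cite{BGH}]\label{T:main}
The limit $s_B:=\lim_{n\to\infty}s_{n,B}$ exists whenever $1<B<\infty$. Given
any $\Phi:\N\to(0,\infty]$, define $B$ by
\[
\log B=\liminf_{n\to\infty}\frac{\log\Phi(n)}{n}.
\]
\begin{enumerate}[\rm i.]
\item If $B\le1$, then $\dimh E_\infty(\Phi)=2$.
\item If $1<B<\infty$, then $\dimh E_\infty(\Phi)=s_B$.
\item If $B=\infty$, then $\dimh E_\infty(\Phi)=2/(1+b)$, where
$b\in[1,\infty]$ is defined by
\[
\log b=\liminf_{n\to\infty}\frac{\log\log\Phi(n)}{n}.
\]
\end{enumerate}
\end{theorem}

We allow the value $\Phi(n)=\infty$ because the existence of $s_B$ then comes
out of the dimension estimates.

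\begin{remark}
The same formulas hold for
$E(\Phi):=\{z\in\Cx:|a_n(z)|\ge\Phi(n)\text{ infinitely often}\}$, where
$a_n(z):=a_n(z-[z])$. Indeed,
$E_\infty(\Phi)\subseteq E(\Phi)\subseteq\Z[i]+E_\infty(\Phi/\sqrt2)$, and a
constant factor in $\Phi$ affects neither $B$ nor $b$.
\end{remark}

The hard part of \cite{BGH} is the lower bound in case ii. The Cantor set used
there allows all regular words with bounded letters between two large partial
quotients. Its cylinders touch, so one has to count the cylinders that meet a
small disc. We instead fix \emph{one} length $m$, take finitely many words
$\ba\in\Reg(m)$, and replace each by $3\ba d$ for a suitable
$d\in\{\pm3,\pm3i\}$. The new words can be concatenated freely, and they map a
fixed disc onto disjoint compact subsets of itself. The two extra letters
change the sum defining $s_{m,B}$ only by a constant factor, which is harmless
because the sum is unbounded in $m$ below the critical exponent. The gaps
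between the compact sets may be tiny, but they are fixed and never have to be
estimated.

Several ingredients come from earlier work. The covering in case ii and the
placing of large partial quotients at sparse positions are from \cite{WW}. The
two conclusions of Lemma~\ref{L:geom} are known. The first is due to Hurwitz
\cite{Hur}. The second, with other letters $d$, was deduced by He and Xiong
\cite[Lemma 2.6(b)]{HX} from the list of the thirteen prototype sets
\cite{EINN}. We prove both at once, without that list. He and Xiong also put
product measures on concatenations of full words, and
Proposition~\ref{P:cantor} is a Moran-type estimate of the kind used for
non-autonomous systems in \cite{RU}. In case iii the Cantor set is that of
\cite{FWLT} and \cite{BGH}. The covering there is a variant of the one in
\cite[Section 9]{BGH}, which goes back to \cite{Luc} and is credited in
\cite{BGH} to Shang and Fang.

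Sections~\ref{S:not} and~\ref{S:basics} contain notation and elementary
estimates. The geometric lemma is proved in Section~\ref{S:cyl} and the mass
distribution estimate in Section~\ref{S:cantor}. Sections~\ref{S:exp}
and~\ref{S:luc} treat $B<\infty$ and $B=\infty$, and Section~\ref{S:proof}
puts the bounds together.

\section{Notation}\label{S:not}

\begin{enumerate}[1.]
\item We write $x\ll y$ if $x/y$ is bounded above, and $x\asymp y$ if
$x\ll y\ll x$. The diameter of $V\subseteq\Cx$ is $|V|$, and its image under
$f$ is $f[V]$.
\item A \textbf{letter} is a non-zero Gaussian integer, and a \textbf{word} is
a finite sequence of letters. The empty word is $\epsilon$, and juxtaposition
means concatenation. The \textbf{units} are $\pm1,\pm i$.
\item $U$ is the interior of $\F$, and $K:=\{z:|z|\le2/5\}\subseteq U$.
\item $D(u):=\{z:|z-u|\le1\}$ for $u\in\Z[i]$, and
$H(u):=\{z:\re(uz)\ge1/2\}$ for a unit $u$. Thus $U$ is the complement of the
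union of the four half-planes $H(u)$.
\end{enumerate}

We use two textbook facts \cite{Fal}. The \emph{Hausdorff--Cantelli lemma} says
that if $s>0$ and $\sum_j|V_j|^s<\infty$, then the points lying in $V_j$ for
infinitely many $j$ form a set of dimension at most $s$. The \emph{mass
distribution principle} says that $\dimh X\ge s$ if the compact set $X$ carries
a Borel probability measure $\mu$ with $\mu(\Delta)\ll|\Delta|^s$ for all open
discs $\Delta$.

\section{Basic estimates for Hurwitz continued fractions}\label{S:basics}

Since $|z|\le1/\sqrt2$ on $\F$, no partial quotient is zero. For a letter $a$
put $Q_a(z):=1/(a+z)$, and for $\ba=(a_1,\dots,a_n)$ put
$Q_\ba:=Q_{a_1}\circ\dots\circ Q_{a_n}$. Then $z=Q_\ba(T^nz)$ on $\Cyl(\ba)$.
Multiplying matrices shows that $Q_\ba$ is a M\"obius map with determinant
$\pm1$ and denominator $q_n+zq_{n-1}$, so
\[
|Q_\ba(x)-Q_\ba(y)|=\frac{|x-y|}{|q_n+xq_{n-1}|\,|q_n+yq_{n-1}|}.
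\]
Suppose that $|q_{n-1}|\le|q_n|$. Then $q_n\neq0$, so $|q_n|\ge1$. As
$(1+1/\sqrt2)^2<3$ and $(1-1/\sqrt2)^{-2}<12$, we also have
\begin{equation}\label{E:dist}
\frac{|x-y|}{3|q_n|^2}\le|Q_\ba(x)-Q_\ba(y)|\le\frac{12\,|x-y|}{|q_n|^2}
\qquad(x,y\in\F).
\end{equation}
This applies to every one-letter word and, by Lemma~\ref{L:geom} below, to
every regular word.

Our coverings will consist of the sets
\[
J(\ba,L):=\{z\in\Cyl(\ba):|a_{n+1}(z)|\ge L\},\qquad L>0.
\]
On such a set $|T^nz|=|a_{n+1}(z)+T^{n+1}z|^{-1}\le4/L$. Applying
\eqref{E:dist} to the whole word, or to one letter at a time, gives
\begin{align}
|J(\ba,L)|&\le\frac{96}{L\,|q_n(\ba)|^2}
&&\text{for regular }\ba,\label{E:J1}\\
|J(\ba,L)|&\le\frac{8\cdot12^n}{L\,|a_1\cdots a_n|^2}
&&\text{for every }\ba.\label{E:J2}
\end{align}

\section{Cylinders and open prototype sets}\label{S:cyl}

\subsection{Definitions}
Define the \textbf{open prototype sets} recursively by
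\begin{equation}\label{E:P}
P(\epsilon):=U,\qquad P(\ba e):=\{z\in U:Q_e(z)\in P(\ba)\}
\quad\text{for a letter }e.
\end{equation}
They are open. By induction on the length $n$ of $\ba$, the set
$Q_\ba[P(\ba)]$ consists of those $x\in\Cyl(\ba)$ for which $x,Tx,\dots,T^nx$
all lie in $U$. Let $\Bad$ be the set of points of $\F$ whose orbit meets the
boundary of $\F$. It is contained in countably many circles and lines, so
$\dimh\Bad\le1$. We have
\begin{equation}\label{E:sandwich}
\Cyl(\ba)\setminus\Bad\subseteq Q_\ba[P(\ba)]\subseteq\Cyl(\ba).
\end{equation}
Hence $\ba$ is regular if and only if $P(\ba)\ne\varnothing$, and the cylinders
of all other words lie in $\Bad$.

If $\|a\|\ge3$, then $|a+z|\ge5/2$ on $\F$. Therefore
\begin{equation}\label{E:three}
\Cyl(a)\subseteq Q_a[\F]\subseteq K\quad\text{and}\quad P(a)=U
\qquad(\|a\|\ge3).
\end{equation}

\subsection{The geometric lemma}
For $y\ne0$, expanding $|1-uy|^2-|y|^2$ gives
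\begin{equation}\label{E:inv}
|y|^2\big(|1/y-u|^2-1\big)=
\begin{cases}
1-2\re(uy)&\text{if }|u|=1,\\
|y-\bar u|^2-1&\text{if }|u|=\sqrt2.
\end{cases}
\end{equation}
So, on $\Cx\setminus\{0\}$, the inversion $y\mapsto1/y$ exchanges $D(u)$ with
$H(u)$ if $|u|=1$, and $D(u)$ with $D(\bar u)$ if $|u|=\sqrt2$.

\begin{lemma}\label{L:geom}
Let $\ba\in\Reg(n)$. Then
\begin{enumerate}[\rm i.]
\item $|q_{n-1}|\le|q_n|$;
\item $P(\ba d)=U$ for some $d\in\{\pm3,\pm3i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi:=-q_n/q_{n-1}\in\Cx\cup\{\infty\}$ be the pole of $Q_\ba$. We claim
that some $S\subseteq\Z[i]$ satisfies
\begin{equation}\label{E:claim}
P(\ba)=U\setminus\bigcup_{u\in S}D(u)
\qquad\text{and}\qquad
\{u\in\Z[i]:|u-\xi|<1\}\subseteq S.
\end{equation}
For the empty word, $\xi=\infty$ and we take $S=\varnothing$. Assume
\eqref{E:claim} for a regular word $\ba$. We deduce i and ii for $\ba$, and
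then \eqref{E:claim} for each regular word $\ba e$. This suffices, since
prefixes of regular words are regular.

As $U\subseteq D(0)$ and $P(\ba)\neq\varnothing$, we have $0\notin S$. Hence
$|\xi|\ge1$, which is i.

Let $P^*:=\{y\neq0:1/y\in P(\ba)\}$, so that $P(\ba e)=U\cap(P^*-e)$. The set
$P^*$ misses $D(0)$, and the discs $D(u)$ with $|u|\ge2$ miss $U$. Thus
\eqref{E:inv} gives
\begin{equation}\label{E:star}
\Cx\setminus P^*=\bigcup_{v\in S'}D(v)\ \cup\bigcup_{u\in S,\ |u|=1}H(u),
\end{equation}
where $S':=\{0,\pm1,\pm i\}\cup\{\bar u:u\in S,\ |u|=\sqrt2\}$. The disc $D(0)$
and the four half-planes cover $\Cx$, while $P^*\ne\varnothing$. So some unit
$u$ is not in $S$. The square $3\bar u+U$ misses the three half-planes other
than $H(u)$. It also misses the discs in \eqref{E:star}, which lie in
$\{\|y\|\le2\}$. Hence it is contained in $P^*$, which is ii with $d=3\bar u$.

Now let $\ba e$ be regular. Each half-plane in \eqref{E:star} either contains
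the square $e+U$ or misses it, and regularity rules out the first option. So
$P(\ba e)=U\setminus\bigcup_{v\in S'-e}D(v)$. The pole of $Q_{\ba e}$ is
$1/\xi-e$. It remains to check that every $v\in\Z[i]$ with $|v-1/\xi|<1$ lies
in $S'$. Since $|\xi|\ge1$, such a $v$ has $|v|<2$. If $|v|\le1$, then
$v\in S'$ by definition. If $|v|=\sqrt2$, then $\xi\neq\infty$, and
\eqref{E:inv} gives $|\bar v-\xi|<1$. Hence $\bar v\in S$ and $v\in S'$.
\end{proof}

\subsection{Size of regular cylinders}
If $z\in P(\ba)$ and $x=Q_\ba(z)$, the chain rule gives
$|Q_\ba'(z)|=\prod_{j=0}^{n-1}|T^jx|^2\le2^{-n}$. By \eqref{E:dist},
\begin{equation}\label{E:growth}
|q_n(\ba)|^2\ge2^n/3\qquad(\ba\in\Reg(n)).
\end{equation}
For $n\ge1$ and $s\ge0$ put
\[
Z_n(s):=\sum_{\ba\in\Reg(n)}|q_n(\ba)|^{-2s}\in(0,\infty].
\]
This is a non-increasing function of $s$.

\begin{lemma}\label{L:Z}
We have $Z_n(1)=\infty$ and $Z_n(2)\asymp1$.
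\end{lemma}

\begin{proof}
The words $(3,\dots,3,a)$ with $\|a\|\ge3$ are regular by \eqref{E:P} and
\eqref{E:three}. They share the same $q_{n-1}$ and satisfy
$|q_n|\le2|a||q_{n-1}|$. Since $\sum|a|^{-2}$ diverges, $Z_n(1)=\infty$.

For regular $\ba$, Lemma~\ref{L:geom} gives $Q_d[U]\subseteq P(\ba)\subseteq U$
for one of four letters $d$, so $P(\ba)$ has area $\asymp1$. By \eqref{E:dist}
and \eqref{E:sandwich}, $\Cyl(\ba)$ has area $\asymp|q_n|^{-4}$. These
cylinders partition $\F$ up to a null set, so $Z_n(2)\asymp1$.
\end{proof}

\section{A Cantor construction}\label{S:cantor}

Fix $0<s<2$. A \textbf{block} is a word $\bw$ with $P(\bw)=U$ whose first
letter $a$ has $\|a\|\ge3$. By \eqref{E:P}, a block satisfies
$P(\bw\ba)=P(\ba)$ for all words $\ba$. In particular, a concatenation of
blocks is a block. By \eqref{E:sandwich} and \eqref{E:three},
\begin{equation}\label{E:piece}
Q_\bw[K]\subseteq\Cyl(\bw)\subseteq K.
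\end{equation}
We call the compact set $Q_\bw[K]$ the \textbf{piece} of $\bw$.

\begin{definition}
An \textbf{alphabet} is a finite set $\W$ of at least two blocks of equal
length, together with numbers $\lambda(\bw)>0$ such that
\[
|Q_\bw(x)-Q_\bw(y)|\ge\lambda(\bw)|x-y|\qquad(\bw\in\W,\ x,y\in K).
\]
Its \textbf{weight} is $\sigma(\W):=\sum_{\bw\in\W}\lambda(\bw)^s$, and we give
$\bw$ the probability $\lambda(\bw)^s/\sigma(\W)$. For $V\subseteq K$, let
$p(V)$ be the total probability of the blocks whose pieces meet $V$. The
\textbf{cost} of $\W$ is
\[
\gamma(\W):=\sup\{p(V)/|V|^s:V\subseteq K\text{ meets at least two pieces}\}.
\]
\end{definition}

The pieces of an alphabet lie in distinct cylinders of the same level, so they
are finitely many disjoint compact sets. Therefore \emph{every alphabet has
finite cost}.

\begin{proposition}\label{P:cantor}
Let $\W_1,\W_2,\dots$ be alphabets such that
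\begin{equation}\label{E:crit}
\gamma(\W_k)\ll\sigma(\W_1)\cdots\sigma(\W_{k-1})\qquad(k\ge1).
\end{equation}
Then the numbers whose sequence of partial quotients has the form
$\bw_1\bw_2\cdots$, with $\bw_k\in\W_k$, form a set of dimension at least $s$.
\end{proposition}

\begin{proof}
Let $\omega=(\bw_k)\in\prod_k\W_k$. The pieces $Q_{\bw_1\cdots\bw_k}[K]$ are
nested by \eqref{E:piece}, and have diameter $\ll2^{-k}$ by \eqref{E:dist} and
\eqref{E:growth}. They shrink to a point $\pi(\omega)$, whose partial quotients
are $\bw_1\bw_2\cdots$ by \eqref{E:piece}. The map $\pi$ is continuous. Let $X$
be its image, and let $\mu$ be the image of the product of the probabilities on
the $\W_k$.

Let $\Delta$ be an open disc meeting $X$. The set $\pi^{-1}[\Delta]$ is open
and non-empty, so it has more than one element. Let $\bw_1,\dots,\bw_{k-1}$ be
the longest initial segment common to all its elements. Then
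$V:=Q_{\bw_1\cdots\bw_{k-1}}^{-1}[\Delta\cap X]$ is a subset of $K$. It meets
the piece of the $k$th block of each element of $\pi^{-1}[\Delta]$, hence at
least two pieces of $\W_k$. Moreover,
$|\Delta|\ge\lambda(\bw_1)\cdots\lambda(\bw_{k-1})|V|$. Consequently,
\[
\mu(\Delta)\le\gamma(\W_k)|V|^s\prod_{j<k}\frac{\lambda(\bw_j)^s}{\sigma(\W_j)}
\le\frac{\gamma(\W_k)}{\sigma(\W_1)\cdots\sigma(\W_{k-1})}\,|\Delta|^s
\ll|\Delta|^s,
\]
and the mass distribution principle applies.
\end{proof}

We need an explicit bound on the cost for only one family of alphabets. For an
integer $L\ge3$, let $\A_L$ consist of the $L^2$ one-letter blocks $a$ with
$L\le\re a<2L$ and $0\le\im a<L$.

\begin{lemma}\label{L:AL}
With $\lambda(a):=(3L)^{-2}$, the set $\A_L$ is an alphabet, and
\[
\sigma(\A_L)=9^{-s}L^{2-2s},\qquad\gamma(\A_L)\le(90L)^s.
\]
\end{lemma}

\begin{proof}
For $a,a'\in\A_L$ and $x,x'\in K$ we have $|a+x|,|a'+x'|\le3L$, so
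\[
|Q_a(x)-Q_{a'}(x')|\ge\frac{|a-a'+x-x'|}{9L^2}.
\]
The case $a=a'$ justifies the choice of $\lambda$, and the weight follows. If
$a\ne a'$, the numerator is at least $|a-a'|-4/5\ge|a-a'|/5$. So if $V$ meets
at least two pieces, the corresponding letters form a set of diameter $\delta$
with $1\le\delta\le45L^2|V|$. There are at most $(\delta+1)^2\le4\delta^2$ of
them, each of probability $L^{-2}$. Thus $p(V)\le(90L|V|)^2$. Since $p(V)\le1$,
we conclude that $p(V)\le p(V)^{s/2}\le(90L|V|)^s$.
\end{proof}

\section{Exponential growth}\label{S:exp}

Let $1<B<\infty$. The definition of $s_{n,B}$ and monotonicity give
\begin{equation}\label{E:sn}
Z_n(t)<B^{nt}\ \text{ if }t>s_{n,B},\qquad
Z_n(t)\ge B^{nt}\ \text{ if }0\le t<s_{n,B}.
\end{equation}
By Lemma~\ref{L:Z}, $1\le s_{n,B}\le2$ for all large $n$.

\subsection{The upper bound}

\begin{proposition}\label{P:upexp}
Suppose that $\liminf\frac1n\log\Phi(n)=\log B$ with $1<B<\infty$, and let $I$
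be the infinite set $\{n\in\N:\Phi(n+1)<\infty\}$. Then
\[
\dimh E_\infty(\Phi)\le\limsup_{n\to\infty,\ n\in I}s_{n,B}.
\]
\end{proposition}

\begin{proof}
Take $s>t$, both larger than the right-hand side, and choose $A\in(1,B)$ with
$A^s>B^t$. For all large $n\in I$ we have $\Phi(n+1)\ge A^n$ and, by
\eqref{E:J1} and \eqref{E:sn},
\[
\sum_{\ba\in\Reg(n)}|J(\ba,A^n)|^s\le96^sA^{-ns}Z_n(t)\le96^s(B^t/A^s)^n.
\]
These bounds are summable. Each point of $E_\infty(\Phi)\setminus\Bad$ lies in
one of the sets $J(\ba,A^n)$, $\ba\in\Reg(n)$, for infinitely many $n\in I$.
Hence $\dimh(E_\infty(\Phi)\setminus\Bad)\le s$ by the Hausdorff--Cantelli
lemma. Finally, $\dimh\Bad\le1<s$.
\end{proof}

\subsection{The lower bound}
Here $B=1$ is allowed as well.

\begin{proposition}\label{P:lowexp}
Let $1\le B<\infty$ and $0<s<2$. If $\liminf\frac1n\log\Phi(n)\le\log B$ and
$\sup_mB^{-ms}Z_m(s)=\infty$, then $\dimh E_\infty(\Phi)\ge s$.
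\end{proposition}

\begin{proof}
Fix $m$ with $3^{-7s}Z_m(s)>B^{(m+2)s}$, and put $\ell:=m+2$. For each
$\ba\in\Reg(m)$ choose $d$ as in Lemma~\ref{L:geom}. Then
$3\ba d=(3,a_1,\dots,a_m,d)$ is a block of length $\ell$. Applying
\eqref{E:dist} to $Q_d$, $Q_\ba$ and $Q_3$ in turn shows that we may take
$\lambda(3\ba d):=3^{-7}|q_m(\ba)|^{-2}$. By the choice of $m$, finitely many
of these blocks form an alphabet $\W$ with $\sigma(\W)>B^{\ell s}$. Fix $A>B$
such that
\begin{equation}\label{E:gain}
\sigma(\W)>A^{\ell s}>1.
\end{equation}
There are infinitely many $n$ with $\Phi(n)\le A^n$.

We choose the sequence of alphabets in rounds. Suppose that the alphabets
chosen so far account for $n'$ partial quotients, and that the product of their
weights is at least $1$. (At the start, $n'=0$ and the product is empty.) Take
a large $n$ with $\Phi(n)\le A^n$. Put $L:=\lceil A^n\rceil$, write
$n-n'-1=h\ell+r$ with $0\le r<\ell$, and append
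\[
\underbrace{\A_3,\dots,\A_3}_{r},\ \underbrace{\W,\dots,\W}_{h},\ \A_L.
\]
The $n$th partial quotient then belongs to $\A_L$, so $\|a_n\|\ge\Phi(n)$.

Let us check \eqref{E:crit} with a constant independent of the round. Put
$\eta:=\min\{1,\sigma(\A_3)\}^\ell$. Each of the first $r+h$ new alphabets has
cost at most $\max\{\gamma(\A_3),\gamma(\W)\}$, and the product of all the
weights preceding it is at least $\eta$. The last one has cost at most
$90^sL^s$, and the product preceding it is at least $\eta\,\sigma(\W)^h$. By
\eqref{E:gain}, this exceeds $L^s$ if $n$ is large enough in terms of $n'$.

After the round, the product of the weights is at least
$L^s\sigma(\A_L)=9^{-s}L^{2-s}$. This is at least $1$ for large $n$, so the
construction continues. Proposition~\ref{P:cantor} now provides a subset of
$E_\infty(\Phi)$ of dimension at least $s$.
\end{proof}

\section{Superexponential growth}\label{S:luc}

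\subsection{The upper bound}

\begin{proposition}\label{P:upluc}
In case {\rm iii} of Theorem~\ref{T:main}, $\dimh E_\infty(\Phi)\le2/(1+b)$.
\end{proposition}

\begin{proof}
Put $\beta:=1$ if $b=1$, and otherwise take any $\beta\in(1,b)$. Let
$s>2/(1+\beta)$. Then $\kappa:=\sum_a|a|^{-(1+\beta)s}$, summed over all
letters, is finite. Choose $M>1$ with $(12/M)^s\kappa<1$. We claim that the
partial quotients of each $z\in E_\infty(\Phi)$ satisfy
\begin{equation}\label{E:jump}
|a_{n+1}|\ge M^n|a_1\cdots a_n|^{\beta-1}\quad\text{for infinitely many }n.
\end{equation}
For $\beta=1$ this follows from $B=\infty$. Suppose that $\beta>1$ and that
\eqref{E:jump} fails. Then $x_n:=\log|a_1\cdots a_n|$ satisfies
$x_{n+1}\le\beta x_n+n\log M$ for large $n$. Dividing by $\beta^{n+1}$ and
summing gives $x_n\ll\beta^n$. Hence
$\log\Phi(n)\le\log|a_n|\le x_n\ll\beta^n$ for infinitely many $n$, which
contradicts $\beta<b$.

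Summing \eqref{E:J2} over all words, regular or not, we get
\[
\sum_{n\ge1}\ \sum_{\ba=(a_1,\dots,a_n)}
\big|J\big(\ba,M^n|a_1\cdots a_n|^{\beta-1}\big)\big|^s
\le8^s\sum_{n\ge1}\big((12/M)^s\kappa\big)^n<\infty.
\]
By \eqref{E:jump} and the Hausdorff--Cantelli lemma,
$\dimh E_\infty(\Phi)\le s$. Let $s\to2/(1+\beta)$ and then, if $b>1$, let
$\beta\to b$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{P:lowluc}
If $\beta,c>1$, then
\[
\dimh\{z\in\F:\|a_n(z)\|\ge c^{\beta^n}\text{ for all }n\}\ge\frac2{1+\beta}.
\]
\end{proposition}

\begin{proof}
Let $0<s<2/(1+\beta)$, and take $\W_k:=\A_{L_k}$ with
$L_k:=\lceil3c^{\beta^k}\rceil$. Since $\log L_k=\beta^k\log c+O(1)$,
Lemma~\ref{L:AL} gives
\begin{align*}
\log\frac{\gamma(\W_k)}{\sigma(\W_1)\cdots\sigma(\W_{k-1})}
&\le\Big(s\beta^k-(2-2s)\sum_{j=1}^{k-1}\beta^j\Big)\log c+O(k)\\
&=\frac{(1+\beta)s-2}{\beta-1}\,\beta^k\log c+O(k).
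\end{align*}
This tends to $-\infty$, so Proposition~\ref{P:cantor} applies.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{enumerate}[\rm i.]
\item Let $0<s<2$. By \eqref{E:growth} and Lemma~\ref{L:Z},
$Z_m(s)\ge(2^m/3)^{2-s}Z_m(2)\to\infty$. Proposition~\ref{P:lowexp}, with $1$
in place of $B$, gives $\dimh E_\infty(\Phi)\ge s$. Now let $s\to2$.

\item Let $1<B<\infty$, and let $\underline s$ and $\overline s$ be the lower
and upper limits of $s_{n,B}$. Both lie in $[1,2]$. If $0<s<t<\overline s$,
then \eqref{E:sn} gives
\[
B^{-ms}Z_m(s)\ge B^{-ms}Z_m(t)\ge B^{m(t-s)}
\]
for infinitely many $m$. Propositions~\ref{P:lowexp} and~\ref{P:upexp}
therefore show that $\dimh E_\infty(\Phi)=\overline s$ for \emph{every} $\Phi$
with this value of $B$.

To see that the limit $s_B$ exists, choose an infinite set $I\subseteq\N$ along
which $s_{n,B}\to\underline s$. Put $\Phi_0(n+1):=B^{n+1}$ for $n\in I$, and
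$\Phi_0:=\infty$ elsewhere. We have just shown that
$\dimh E_\infty(\Phi_0)=\overline s$, while Proposition~\ref{P:upexp} gives
$\dimh E_\infty(\Phi_0)\le\underline s$. Hence $\underline s=\overline s=s_B$.

\item The upper bound is Proposition~\ref{P:upluc}, which also settles the case
$b=\infty$. If $b<\beta<\infty$, then $\Phi(n)\le2^{\beta^n}$ infinitely often.
So $E_\infty(\Phi)$ contains the set in Proposition~\ref{P:lowluc} with $c=2$.
Letting $\beta\to b$ gives the lower bound. \qed
\end{enumerate}

\section{Concluding remarks}

The two intermediate dimension theorems of \cite{BGH} follow as well. The
choice $\Phi(n)=B^n$ shows that the numbers with $\|a_n\|\ge B^n$ infinitely
often form a set of dimension $s_B$. The choice $\Phi(n)=c^{b^n}$, together
with Proposition~\ref{P:lowluc}, gives the complex {\L}uczak theorem: for
$b,c>1$, the condition $|a_n|\ge c^{b^n}$ defines a set of dimension $2/(1+b)$,
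whether it is imposed for all $n$ or for infinitely many $n$.

The paper \cite{BGH} also describes neighboring cylinders and irregular numbers
(Sections 6 and 7 there), and proves that $s_B$ is continuous in $B$ and can be
approximated using bounded partial quotients (Section 8 there). We have neither
used nor reproved those results. The separation of the pieces and the bound
$\dimh\Bad\le1$ take the place of the first two. The last two are replaced by
the strict inequality $3^{-7s}Z_m(s)>B^{(m+2)s}$, which survives both a small
increase of $B$ and the passage to a finite subsum.

\end{document}
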